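\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\Ag}{\mathcal A_{\rm g}}
\newcommand{\AX}{\mathcal A_X}
\newcommand{\Pg}{P_{\rm g}}
\newcommand{\Pint}{P_{\rm int}}
\newcommand{\Pion}{P_{\rm ion}}
\newcommand{\PGW}{P_{\rm GW}}
\newcommand{\ket}[1]{|#1\rangle}

\title{The sign of gravity--Yukawa interference\\
in the ionization of gravitational atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary companion can ionize the boson cloud around a rotating black hole through gravity and through an additional Yukawa force. Wang and Yao found numerically that an attractive force enhances the ionization of a $\ket{211}$ cloud over a range of separations and mediator masses. We prove this effect channel by channel, for every cloud $\ket{n,n-1,n-1}$, every mediator mass and every co-rotating circular orbit with mass ratio at most $10^{-2}$, with one exceptional channel. In all other channels the Yukawa amplitude has the sign of the gravitational one, is smaller per unit coupling, and decreases strictly with the mediator mass. While the exceptional channel is closed, the pure Yukawa, interference and gravitational powers therefore obey $0<2P_X<\Pint<2\Pg$. This gives a sharp lower bound, independent of the mediator mass, on the coupling at which ionization halts superradiant growth. The exceptional channel is the one reached by the dipole. We show that it interferes destructively at its threshold in the $\ket{211}$ cloud. Combined with a published value of the gravitational power, our bounds imply that a weak attractive force with a light mediator reduces the total ionization rate there.
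\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
An ultralight boson can extract angular momentum from a spinning black hole and accumulate in a bound state around it~\cite{AD,BCP}. Far from the horizon the binding potential is Coulombic, and the resulting system is known as a gravitational atom. Its superradiant states include the nodeless sequence $\ket{211},\ket{322},\ket{433},\dots$, which we study here.

An orbiting companion mixes the bound levels of the atom~\cite{BCPo,TWZ} and ejects bosons into the continuum. Baumann, Bertone, Stout and Tomaselli calculated this ionization~\cite{BBST}. Tomaselli, Spieksma and Bertone supplied the correct dipole term and interpreted the backreaction as dynamical friction~\cite{TSB}. Tomaselli later showed that resonances with highly excited levels join smoothly onto the continuum~\cite{T25}. Ionization by surrounding stars is studied in ref.~\cite{Cheng}.

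Wang and Yao~\cite{WY} added a Yukawa force of relative strength $\beta$ and mediator mass $m_X$ between the companion and the bosons. They pointed out that the two forces add at the level of amplitudes, so that the ionization power is
\begin{equation}
 \Pion=\Pg+\beta\Pint+\beta^2P_X .
 \label{eq:decomp}
\end{equation}
For the $\ket{211}$ cloud they computed $\Pint>0$ at separations between 4 and 12 Bohr radii for three mediator masses, and in a mass scan at one separation. They also observed that the effect grows as the mediator becomes lighter.

Neither property follows from the sign of the potential, because the continuum wavefunctions oscillate. In atomic physics, Coulomb dipole matrix elements have no zeros~\cite{OP}, but some quadrupole matrix elements do~\cite{LPM}. Here all multipoles contribute, and their radial profiles depend on both the separation and the mediator mass.

We prove both properties for the whole nodeless sequence, at all separations and mediator masses, in every channel but one. The essential input is Kepler's law, which ties the energy of the ejected boson to the position of the companion. Sturm comparison is a standard way to fix the sign of an oscillatory integral~\cite{CCP}, but it calls for a decreasing weight, and the cloud profile first rises. We use instead a first-order differential equation for a truncated Laplace transform of the Coulomb wave. We also show that the remaining channel is a real exception.

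We keep the model of ref.~\cite{WY}: a non-relativistic cloud, a point companion, a black hole without Yukawa charge, and first-order perturbation theory. Section~\ref{sec:conv} fixes the notation. Section~\ref{sec:main} states and proves the inequalities for the amplitudes. Section~\ref{sec:results} applies them to the power, the depletion rate and the chirp. Section~\ref{sec:dipole} treats the dipole channel, and section~\ref{sec:concl} concludes. The appendices contain the angular algebra, two sets of elementary estimates, and the domain of validity.

\section{Conventions \& Review of ionization}
\label{sec:conv}
This section collects the definitions we need from refs.~\cite{BBST,TSB,WY}.

\subsection{Hydrogenic variables}
We set $G=c=\hbar=1$. For black-hole mass $M$ and boson mass $\mu$, let $\alpha=M\mu$ and $\rc=1/(\mu\alpha)$. Lengths are measured in units of $\rc$ and energies in units of $\mu\alpha^2$. The radial coordinate is $\rho$, and $\zeta=m_X\rc$. The companion has mass $qM$ and moves on a co-rotating circular equatorial orbit of radius $x$, with frequency
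\begin{equation}
 \omega=\frac{\Omega}{\mu\alpha^2}=\frac{\nu}{x^{3/2}},\qquad \nu=\sqrt{1+q}.
\end{equation}
In the black-hole frame it produces the perturbation
\begin{equation}
 V=-q\left[\frac1{|\bm\rho-\bm x|}-\frac{\bm\rho\cdot\bm x}{x^3}
 +\beta\,\frac{e^{-\zeta|\bm\rho-\bm x|}}{|\bm\rho-\bm x|}\right],
\end{equation}
so that $\beta>0$ is attractive.

The cloud has mass $\Mc$ and occupies $\ket{n,n-1,n-1}$ with $n\ge2$. Writing $\lambda=1/n$, its energy is $-\lambda^2/2$. Its reduced radial function is $u_b=N_b\rho^ne^{-\lambda\rho}$ with $N_b>0$.

\subsection{Continuum states}
A channel is labelled by an orbital harmonic $g\ge1$ and a final angular momentum $\ell$. The final azimuthal number is $n-1+g$, and the final momentum obeys
\begin{equation}
 \kappa^2=2g\omega-\lambda^2 .
\end{equation}
The channel is open if $\kappa^2\ge0$. We define
\begin{equation}
 \Lambda=\ell+1=n+j,\qquad j=g,\,g+2,\,g+4,\dots,
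\end{equation}
where the allowed values of $j$ follow from $\ell\ge n-1+g$ and reflection symmetry. The reduced continuum function is $u_f=N_f\rho^\Lambda y(\rho)$, where
\begin{equation}
 \rho y''+2\Lambda y'+(\kappa^2\rho+2)y=0,\qquad y(0)=1,\quad y'(0)=-1/\Lambda .
 \label{eq:y}
\end{equation}
In the normalization of ref.~\cite{BBST}, $N_f>0$ and
\begin{equation}
 \frac{N_f^2}{\kappa}\longrightarrow\frac{8\pi\,4^\ell}{[(2\ell+1)!]^2}\qquad(\kappa\to0).
 \label{eq:Nf}
\end{equation}
At a threshold, amplitudes are understood to be divided by $\sqrt\kappa$.

\subsection{Amplitudes, rate and power}
The multipoles of the Yukawa potential are
\begin{equation}
 K_L(\rho,x;\zeta)=(2L+1)\,\zeta\,i_L(\zeta\rho_<)\,k_L(\zeta\rho_>),\qquad
 K_L(\rho,x;0)=\frac{\rho_<^L}{\rho_>^{L+1}},
 \label{eq:K}
\end{equation}
where $\rho_<$ and $\rho_>$ are the smaller and larger of $\rho$ and $x$. The modified spherical Bessel functions are normalized by $i_0(z)=\sinh z/z$ and
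\begin{equation}
 k_L(z)=e^{-z}\sum_{r=0}^L\frac{p_{L,r}}{z^{r+1}},\qquad
 p_{L,r}=\frac{(L+r)!}{2^r\,r!\,(L-r)!}.
 \label{eq:kL}
\end{equation}
The Yukawa amplitude per unit $\beta$ is
\begin{equation}
 \AX(\zeta)=\sum_{L=j,\,j+2,\dots}^{j+2n-2}c_L\,I_L(\zeta),\qquad
 I_L(\zeta)=\int_0^\infty u_fu_b\,K_L\,\dd\rho .
 \label{eq:A}
\end{equation}
Appendix~\ref{app:ang} shows that one choice of the phase of the final state gives $c_L\ge0$ for all $L$, with $c_j>0$. We make this choice throughout.

The inertial term in $V$ is a pure dipole, so it enters only for $j=1$. We call this single channel, $(g,\ell)=(1,n)$, the \emph{dipole channel}. It is closed for
\begin{equation}
 x>x_1\equiv(2n^2\nu)^{2/3}.
\end{equation}
All other channels have $j\ge2$, and we call them \emph{regular}. Their gravitational amplitude is $\Ag=\AX(0)$.

The golden rule gives the occupation-number loss rate and the power as sums over open channels,
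\begin{equation}
 M\Gamma_N=q^2\alpha^3\sum_{g,\ell}\frac{(\Ag+\beta\AX)^2}{\kappa},\qquad
 \Pion=\frac{\Mc}{M}\,q^2\alpha^5\sum_{g,\ell}g\omega\,\frac{(\Ag+\beta\AX)^2}{\kappa}.
 \label{eq:rates}
\end{equation}
Expanding the squares defines the terms in eq.~\eqref{eq:decomp}, and likewise $\Gamma_N=\Gamma_{\rm g}+\beta\Gamma_{\rm int}+\beta^2\Gamma_X$.

\section{Sign and mediator-mass dependence of the amplitudes}
\label{sec:main}
This section establishes our main result. Let $n\ge2$, $0\le q\le10^{-2}$ and $x>0$. Then
\begin{align}
 \AX(\zeta)&>0 &&\text{for all }\zeta\ge0,\text{ in every open channel},\label{eq:pos}\\
 \partial_\zeta\AX(\zeta)&<0 &&\text{for all }\zeta>0,\text{ in every open regular channel}.\label{eq:mono}
\end{align}
Since $\AX$ is continuous at $\zeta=0$, every open regular channel satisfies
\begin{equation}
 \boxed{\,0<\AX(\zeta)<\Ag\qquad\text{for all }\zeta>0.\,}
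 \label{eq:main}
\end{equation}
The weights $c_L$ are non-negative, so it is enough to prove $I_L>0$ and $\partial_\zeta I_L<0$ for each $L\ge j$.

\subsection{The Keplerian constraint}
\label{sec:kepler}
The orbit enters through two functions of an auxiliary variable $s\ge\lambda$,
\begin{equation}
 h(s)=xs^2-2\Lambda s+\kappa^2x+2,\qquad
 E(s)=\exp\left[-\int_\lambda^s\frac{h(s')}{s'^2+\kappa^2}\,\dd s'\right].
\end{equation}
Appendix~\ref{app:kepler} derives three facts from Kepler's law.
\begin{enumerate}
\item[(i)] The roots of $h$ are real, with $0<s_-\le s_+$ and $s_+\ge\lambda$.
\item[(ii)] If $s_->\lambda$, then $s_+>s_-$ and $E(s_+)>E(\lambda)$.
\item[(iii)] If $j\ge2$ and $\lambda<s<s_-$, then, with $z=x(s-\lambda)$,
\begin{equation}
 x^2(s^2+\kappa^2)\le 2nz+j(2n+j-1).
 \label{eq:iii}
\end{equation}
\end{enumerate}
The reality of the roots has a simple meaning. For $q=0$ and $j=g$, one quarter of the discriminant is
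\begin{equation}
 \Lambda^2-\kappa^2x^2-2x=(n+g-\sqrt x)^2+\frac{\sqrt x\,(\sqrt x-n)^2(\sqrt x+2n)}{n^2}\ge0 .
\end{equation}
A classical particle with the final energy and angular momentum $\Lambda$ therefore cannot pass inside the orbit. This is the counterpart of Hill's barrier in the restricted three-body problem.

It follows that the final wave has no node inside the orbit. The logarithmic derivative $T=-y'/y$ obeys
\begin{equation}
 T'=T^2+\kappa^2-\frac{2\Lambda T-2}{\rho},\qquad T(0)=\frac1\Lambda .
 \label{eq:riccati}
\end{equation}
Take any $c>0$ with $c^2+\kappa^2>0$ and $h(c)\le0$. Then $2\Lambda c-2\ge x(c^2+\kappa^2)>0$, so $T(0)<c$. If $T$ first reached $c$ at some $\rho<x$, eq.~\eqref{eq:riccati} would give $T'\le(c^2+\kappa^2)(1-x/\rho)<0$ there, which is impossible. Choosing $c=s_-$, we obtain
\begin{equation}
 y(\rho)\ge e^{-s_-\rho}>0\quad(0\le\rho\le x),\qquad
 \tau\equiv-\frac{y'(x)}{y(x)}\le s_- .
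 \label{eq:inside}
\end{equation}
The region $\rho<x$ thus contributes positively to $I_L$. It remains to control the oscillating exterior.

\subsection{Positivity}
\label{sec:pos}
Define $M_p(s)=\int_x^\infty\rho^p\,y\,e^{-s\rho}\,\dd\rho$. Multiplying eq.~\eqref{eq:y} by $\rho^pe^{-s\rho}$ and integrating by parts gives
\begin{multline}
 (s^2+\kappa^2)M_{p+1}-\bigl[2s(p+1-\Lambda)-2\bigr]M_p-p(2\Lambda-1-p)M_{p-1}\\
 =x^pe^{-sx}y(x)\bigl[x(s-\tau)+2\Lambda-1-p\bigr].
 \label{eq:rec}
\end{multline}
The third term vanishes at $p=2\Lambda-1$, and $M_{p+1}=-\partial_sM_p$. Hence the functions
\begin{equation}
 F=M_{2\Lambda-1},\qquad \Phi=e^{sx}F
\end{equation}
satisfy a closed equation,
\begin{equation}
 (s^2+\kappa^2)\,\Phi'=h\,\Phi-C\,(s-\tau),\qquad C=x^{2\Lambda}y(x)>0 .
 \label{eq:ode}
\end{equation}
Both $\Phi$ and $E$ vanish as $s\to\infty$, so the solution is
\begin{equation}
 E(s)\,\Phi(s)=C\int_s^\infty\frac{(s'-\tau)\,E(s')}{s'^2+\kappa^2}\,\dd s' .
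 \label{eq:sol}
\end{equation}

For $s\ge s_-$ the integrand is positive, because $\tau\le s_-$. For $\lambda\le s<s_-$, we bound the integral from below by discarding the range $s'>s_+$ and replacing $\tau$ with $s_-$. Since $E'=xE\,(s'-s_-)(s_+-s')/(s'^2+\kappa^2)$, this gives
\begin{equation}
 \frac{E(s)\Phi(s)}{C}>\int_s^{s_+}\frac{E'(s')\,\dd s'}{x\,(s_+-s')}
 \ge\frac{E(s_+)-E(s)}{x\,(s_+-s_-)}>0 .
 \label{eq:key}
\end{equation}
The second inequality holds because $E'$ changes from negative to positive at $s_-$, while $1/(s_+-s')$ increases. The last follows from $E(s)\le E(\lambda)$ and fact (ii). We conclude that
\begin{equation}
 F(s)>0\qquad\text{for all }s\ge\lambda .
 \label{eq:Fpos}
\end{equation}

From now on let $s=\lambda+\zeta$ and $z=\zeta x$. For $r=0,1,2,\dots$ define the exterior moments
\begin{equation}
 J_r=\frac1{N_fN_b}\int_x^\infty u_fu_b\,e^{-\zeta\rho}\left(\frac x\rho\right)^r\dd\rho
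 =x^rM_{\Lambda+n-r}(s).
\end{equation}
The integrand of $M_{\Lambda+n-r}$ is that of $F$ divided by $\rho^k$, with $k=j-1+r\ge0$. If $k=0$ then $J_r=F(s)$. Otherwise we use $(k-1)!\,\rho^{-k}=\int_0^\infty u^{k-1}e^{-u\rho}\dd u$ to write
\begin{equation}
 J_r=\frac{x^r}{(k-1)!}\int_0^\infty u^{k-1}F(s+u)\,\dd u .
 \label{eq:Jr}
\end{equation}
In both cases $J_r>0$. By eq.~\eqref{eq:kL}, the exterior part of $I_L/(N_fN_b)$ is
\begin{equation}
 (2L+1)\,\zeta\,i_L(z)\sum_{r=0}^L\frac{p_{L,r}}{z^{r+1}}\,J_{r+1}\quad(\zeta>0),
 \qquad \frac{J_{L+1}}{x}\quad(\zeta=0).
\end{equation}
It is positive, as is the interior part. This proves eq.~\eqref{eq:pos}.

\subsection{Monotonicity}
\label{sec:mono}
The exterior part of $-\partial_\zeta K_L$ has coefficients of both signs, so positivity of the $J_r$ no longer suffices. We need to order them, and we write $\Delta_r=J_r-J_{r+1}$.

\paragraph{Shape of $\Phi$.}
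At a critical point of $\Phi$, eq.~\eqref{eq:ode} gives $(s^2+\kappa^2)\Phi''=h'\Phi-C$. There are three ranges within $s\ge\lambda$.
\begin{itemize}
\item For $s\le s_-$ we have $h'\le0$, so every critical point is a strict maximum.
\item For $s_-<s\le s_+$, eq.~\eqref{eq:ode} gives $\Phi'<0$ directly.
\item For $s>s_+$, a critical point has $\Phi=C(s-\tau)/h$, and therefore
\[
 h'\Phi-C=C\left[\frac{s-\tau}{s-s_-}+\frac{s-\tau}{s-s_+}-1\right]>0 .
\]
It would be a strict minimum. Since $\Phi$ is positive and tends to zero, a maximum would have to follow it. Hence there is no critical point in this range, and $\Phi'<0$.
\end{itemize}
It follows that
\begin{equation}
 D(s)\equiv-e^{-sx}\Phi'(s)=\int_x^\infty(\rho-x)\,\rho^{2\Lambda-1}y\,e^{-s\rho}\,\dd\rho
\end{equation}
is non-positive on an interval $[\lambda,s_0)$, which may be empty, and non-negative on $[s_0,\infty)$. Here $s_0\le\max(\lambda,s_-)$.

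\paragraph{Ordering of the moments.}
As in eq.~\eqref{eq:Jr},
\begin{equation}
 \Delta_r=\frac{x^r}{(j+r-1)!}\int_0^\infty u^{j+r-1}D(s+u)\,\dd u .
\end{equation}
Therefore, for any $j\ge1$,
\begin{equation}
 s\ge s_0\quad\Longrightarrow\quad\Delta_r\ge0\ \text{ for all }r\ge0 .
 \label{eq:ordered}
\end{equation}

Now let $j\ge2$ and $\lambda<s<s_0$. With $u_0=s_0-s$ we have $(u-u_0)D(s+u)\ge0$, so
\begin{equation}
 (j+r)\,\Delta_{r+1}\ge x\,u_0\,\Delta_r .
 \label{eq:prop}
\end{equation}
Once one difference is non-negative, all later ones are too.

To start this induction, let $\bar J_r$ and $\bar F$ denote the same integrals taken over $(0,\infty)$. They obey eq.~\eqref{eq:rec} with zero on the right. Thus $\bar F$ solves a homogeneous first-order equation and has no zero. It behaves as $(2\Lambda-1)!/s^{2\Lambda}$ at large $s$, so it is positive. Equation~\eqref{eq:Jr} then gives $\bar J_0,\bar J_1,\bar J_2>0$. The recurrence at $p=\Lambda+n-1$ reads
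\begin{equation}
 x^2(s^2+\kappa^2)\,\bar J_0=2nz\,\bar J_1+j(2n+j-1)\,\bar J_2 .
\end{equation}
Since $s<s_-$, fact (iii) applies and yields
\begin{equation}
 \bar J_0-\gamma\bar J_1-(1-\gamma)\bar J_2\ge0,\qquad
 \gamma=\frac{z}{z+j'},\qquad j'=j+\frac{j(j-1)}{2n}.
\end{equation}
The weight $1-\gamma x/\rho-(1-\gamma)x^2/\rho^2$ is negative for $\rho<x$, where $y>0$. Removing that region can only increase the left-hand side, so
\begin{equation}
 \Delta_0+(1-\gamma)\Delta_1\ge0 .
 \label{eq:D01}
\end{equation}
If $\Delta_0<0$, this forces $\Delta_1>0$. If $\Delta_0\ge0$, eq.~\eqref{eq:prop} gives $\Delta_1\ge0$. In either case $\Delta_r\ge0$ for all $r\ge1$.

\paragraph{Derivative of the kernel.}
The function $K_L/(2L+1)$ is the radial Green function of $-\nabla^2+\zeta^2$. The resolvent identity gives
\begin{equation}
 -\partial_\zeta K_L(\rho,x)=\frac{2\zeta}{2L+1}\int_0^\infty K_L(\rho,\rho')K_L(\rho',x)\,\rho'^2\,\dd\rho'>0 .
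 \label{eq:resolvent}
\end{equation}
The interior therefore contributes positively to $-\partial_\zeta I_L$. For $\rho\ge x$, the Bessel recurrences give
\begin{gather}
 -\frac{\partial_\zeta K_L}{2L+1}
 =\zeta\rho\,i_L(z)\,k_{L-1}(\zeta\rho)-z\,i_{L+1}(z)\,k_L(\zeta\rho)
 =e^{-\zeta\rho}\sum_{r=0}^{L+1}w_r\left(\frac x\rho\right)^r,\\
 w_r=z^{-r}\bigl[i_L(z)\,p_{L-1,r}-z\,i_{L+1}(z)\,p_{L,r-1}\bigr],
\end{gather}
where $p_{L,r}=0$ unless $0\le r\le L$.

The ratio $p_{L,r-1}/p_{L-1,r}=2r/[(L-r)(L-r+1)]$ increases with $r$ for $r<L$, while $w_0>0$ and $w_L,w_{L+1}<0$. Thus the $w_r$ change sign once. Their total is positive, by eq.~\eqref{eq:resolvent} at $\rho=x$. All the partial sums $W_r=w_0+\dots+w_r$ are therefore positive. Summation by parts shows that the exterior part of $-\partial_\zeta I_L$ is a positive multiple of
\begin{equation}
 \sum_{r=0}^{L+1}w_rJ_r=\sum_{r=0}^{L}W_r\Delta_r+W_{L+1}J_{L+1}.
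 \label{eq:abel}
\end{equation}

Only the $r=0$ term can be negative, and only if $s<s_0$. In that case eq.~\eqref{eq:D01} gives
\begin{equation}
 W_0\Delta_0+W_1\Delta_1\ge(\gamma w_0+w_1)\Delta_1
 =i_L\left[\gamma+\frac{L(L-1)}{2z}-\frac{i_{L+1}}{i_L}\right]\Delta_1 .
\end{equation}
We use the known bound~\cite{Amos,RS}
\begin{equation}
 \frac{i_{L+1}(z)}{i_L(z)}\le\frac{z}{L+1+\sqrt{(L+1)^2+z^2}}<\frac{z}{z+L+1}.
\end{equation}
Because $j\le L$ and $n\ge2$, we have $j'\le L+L(L-1)/4$, and so
\begin{equation}
 \frac{z}{z+L+1}-\gamma=\frac{z\,(j'-L-1)}{(z+L+1)(z+j')}\le\frac{L(L-1)}{4z}.
\end{equation}
The square bracket is therefore positive, and so is eq.~\eqref{eq:abel}. This completes the proof of eq.~\eqref{eq:mono}.

\section{Results at fixed separation}
\label{sec:results}
We now insert eq.~\eqref{eq:main} into the rate and the power. In sections~\ref{sec:power}--\ref{sec:chirp} we take $x>x_1$, so that every open channel is regular, and $m_X>0$. The inequalities hold term by term, and hence also for any truncation of the sums.

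\subsection{Power decomposition}
\label{sec:power}
Each channel has $0<\AX^2<\Ag\AX<\Ag^2$. Consequently
\begin{equation}
 0<2P_X<\Pint<2\Pg ,
 \label{eq:chain}
\end{equation}
and both $P_X$ and $\Pint$ decrease strictly with $m_X$. The same statements hold for the rates. The factors of 2 cannot be improved, since $\AX\to\Ag$ as $m_X\to0$.

The interference term thus exceeds the pure Yukawa term in magnitude for all $0<|\beta|\le2$, whatever the mediator mass. The total power increases strictly with $\beta$ for $\beta\ge-1$, and its minimum lies at $\beta=-\Pint/(2P_X)<-1$. In particular,
\begin{equation}
 \Pg<\Pion<(1+\beta)^2\Pg\quad(\beta>0),\qquad
 \Pion<\Pg\quad(-2\le\beta<0).
\end{equation}
For comparison, table~1 of ref.~\cite{WY} gives $\Pint/P_X=127.4$, $7.85$ and $2.51$ for $m_X/\mu=1$, $0.2$ and $0.05$ at $x=6$. These values approach the limit 2 from above.

The result also has content for gravity alone. No regular amplitude $\Ag$ vanishes at any separation where its channel is open, including the threshold itself.

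\subsection{Cloud depletion}
Let $\Gamma_b$ be the superradiant growth rate of the cloud's amplitude, and suppose that $\Gamma_{\rm g}<2\Gamma_b$. Ionization balances growth when $\Gamma_N=2\Gamma_b$. This quadratic has roots $\beta_-<0<\beta_+$, with $|\beta_-|-\beta_+=\Gamma_{\rm int}/\Gamma_X$. From eq.~\eqref{eq:chain},
\begin{equation}
 \beta_+>\sqrt{\frac{2\Gamma_b}{\Gamma_{\rm g}}}-1,\qquad |\beta_-|>\beta_++2 .
 \label{eq:crit}
\end{equation}
Both bounds become equalities as $m_X\to0$. Moreover, $\beta_+$ increases strictly with $m_X$.

Equation~\eqref{eq:crit} needs only the gravitational rate. The benchmark of ref.~\cite{WY} has $\Gamma_{\rm g}/(2\Gamma_b)=0.0251/0.582$ at $x=6$. No mediator mass then allows ionization to halt growth for $-5.8\le\beta\le3.8$. The critical couplings computed there for $m_X=0.05\mu$ are $-7.4$ and $4.9$.

\subsection{Chirp rate}
\label{sec:chirp}
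Energy balance gives $\dot\Omega\propto\PGW+\Pion$ at fixed $\Omega$ and $\Mc$, where $\PGW$ is the gravitational-wave luminosity~\cite{WY}. The linear response therefore obeys
\begin{equation}
 0<\left.\frac{\partial\ln\dot\Omega}{\partial\beta}\right|_{\Omega,\Mc,\beta=0}
 =\frac{\Pint}{\PGW+\Pg}<\frac{2\Pg}{\PGW+\Pg},
\end{equation}
and it decreases strictly with $m_X$. At fixed cloud mass, an attractive force speeds up the inspiral at every $x>x_1$. A repulsive force with $|\beta|\le2$ slows it down.

\subsection{Other potentials, retardation and resonances}
The amplitudes are linear in the potential. Equation~\eqref{eq:pos} therefore extends to any convergent superposition of attractive Yukawa potentials, such as a force with a positive K\"all\'en--Lehmann density. Its interference with gravity is constructive in every regular channel.

For a harmonic with $g\Omega<m_X$, retardation replaces $\zeta$ with $(\zeta^2-\alpha^2g^2\omega^2)^{1/2}$~\cite{WY}. Equation~\eqref{eq:main} continues to hold, and eq.~\eqref{eq:mono} shows that retardation increases each such regular amplitude.

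At leading order in $q$, eq.~\eqref{eq:pos} also holds at every resonance with a higher bound level $n_f$ driven by a harmonic $g\ge1$. In that case $\kappa^2=2g\omega-\lambda^2=-1/n_f^2$, and $s^2+\kappa^2\ge2g\omega>0$ for $s\ge\lambda$. Appendix~\ref{app:kepler} shows that the roots of $h$ remain real, that $s_+\ge\lambda$, and that fact (ii) still holds. Taking $c=\max(\lambda,s_-)$ in section~\ref{sec:kepler} gives $y>0$ inside the orbit and $\tau\le c$, which is all that section~\ref{sec:pos} uses. An attractive force thus strengthens every such resonance with $j\ge2$. This covers the regular series that smooth the ionization thresholds~\cite{T25}, which were left out of ref.~\cite{WY}.

\section{The dipole channel}
\label{sec:dipole}
In the remaining channel the Yukawa amplitude is still positive, by eq.~\eqref{eq:pos}. The gravitational amplitude, however, contains the inertial term. This section shows that the term can reverse the interference.

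\subsection{Sign of the gravitational dipole}
The gravitational dipole integral is~\cite{TSB}
\begin{equation}
 I_1^{\rm g}=I_1(0)-\frac1{x^2}\int_0^\infty u_fu_b\,\rho\,\dd\rho .
\end{equation}
The Coulomb Hamiltonian satisfies $[H_0,[H_0,\bm\rho]]=\bm\rho/\rho^3$. The two states differ in energy by $\omega$, so $\omega^2\int u_fu_b\,\rho\,\dd\rho=\int u_fu_b\,\rho^{-2}\dd\rho$. Using $\omega^2x^3=1+q$, we find
\begin{equation}
 I_1^{\rm g}=-\int_0^xu_fu_b\left(\frac x{\rho^2}-\frac\rho{x^2}\right)\dd\rho
 +\frac{q\,x}{1+q}\int_0^\infty\frac{u_fu_b}{\rho^2}\,\dd\rho .
 \label{eq:dip}
\end{equation}
This is an on-shell form of the change between the black-hole and centre-of-mass frames~\cite{BCPo}. By eq.~\eqref{eq:inside}, the first term is strictly negative. At leading order in $q$, the gravitational and Yukawa dipoles therefore have opposite signs for every $n$, every $\zeta$ and every $x\le x_1$. The full amplitude $\Ag$ also contains positive terms with $L\ge3$, which must be weighed against the dipole.

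\subsection{Reversal at the threshold of the \texorpdfstring{$\ket{211}$}{211} cloud}
We take $n=2$, work at leading order in $q$, and approach $x_1=4$ from below. Appendix~\ref{app:dip} proves that $\Ag<0$ in the dipole channel. The interference in this channel is then destructive for every mediator mass. The same appendix gives
\begin{equation}
 \left.\frac{\Ag\AX(0)}{\kappa}\right|_{g=1,\,\ell=2}<-0.039,\qquad
 \sum_{g=1,\;\ell\ge4}\frac{\Ag^2}{\kappa}<0.003 .
 \label{eq:dipbounds}
\end{equation}

For the harmonics $g\ge2$ we use one numerical value from the literature. Table~4 of ref.~\cite{WY}, which reproduces ref.~\cite{BBST}, lists $\Pg/\PGW=37.313$ for a co-rotating orbit with the dipole omitted. The parameters are $x=4$, $\alpha=0.2$, $q=10^{-3}$ and $\Mc/M=10^{-2}$. With $\PGW=\frac{32}5q^2(1+q)\alpha^{10}/x^5$, eq.~\eqref{eq:rates} makes this ratio equal to $625\sum g\Ag^2/\kappa$, up to relative corrections of order $q$. Hence
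\begin{equation}
 \sum_{g\ge2,\;\ell}\frac{\Ag^2}{\kappa}\le\frac12\cdot\frac{37.313}{625}<0.030 .
\end{equation}
Regular channels have $\Ag\AX\le\Ag^2$ for every $\zeta$, and the dipole amplitude is continuous at $\zeta=0$. For all sufficiently light mediators we obtain
\begin{equation}
 \frac{M\,\Gamma_{\rm int}}{2q^2\alpha^3}<-0.039+0.003+0.030<0 .
 \label{eq:reversal}
\end{equation}

A weak attractive force of long range thus increases the ionization rate at every $x>x_1$, but reduces it when the dipole channel opens. Reference~\cite{WY} noted that this channel weakens the correlation between the two amplitudes. Equation~\eqref{eq:reversal} shows that it can change the sign of the correlation, so the condition $x>x_1$ cannot be dropped from the rate inequalities of section~\ref{sec:results}. The power gives more weight to high harmonics, and our bounds do not decide the sign of $\Pint$ at this point.

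\section{Conclusions}
\label{sec:concl}
We have determined the sign of the gravity--Yukawa interference for nodeless clouds with a co-rotating companion. In every channel except one, the Yukawa amplitude lies strictly between zero and the gravitational amplitude, and it decreases with the mediator mass. This turns the numerical trend of ref.~\cite{WY} into an inequality valid for all $n$, all mediator masses and all separations outside the dipole threshold. In that region the gravitational calculation alone bounds the Yukawa correction to the drag and the coupling needed to halt growth.

The dipole channel behaves differently because the companion accelerates the black hole gravitationally but exerts no Yukawa force on it. At the threshold of the $\ket{211}$ cloud, this is enough to reverse the linear correction to the ionization rate for light mediators.

The sign of the total power correction inside the dipole threshold remains open. So do counter-rotating and eccentric orbits, which reach final states of lower angular momentum and are not covered by our Keplerian constraint.

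\appendix

\section{Angular weights}
\label{app:ang}
For $m\ge0$ and even $L-m$, let $\hat Y_{Lm}=(-1)^{(L+m)/2}Y_{Lm}$. This function is positive at $(\theta,\phi)=(\pi/2,0)$. Harmonics with odd $L-m$ vanish on the equator and are not sourced by the companion. The angular weight in eq.~\eqref{eq:A} is
\begin{equation}
 c_L=\frac{4\pi}{2L+1}\,\hat Y_{Lg}\!\left(\frac\pi2,0\right)
 \int\hat Y^*_{\ell,\,n-1+g}\,\hat Y_{Lg}\,\hat Y_{n-1,n-1}\,\dd\cos\theta\,\dd\phi .
 \label{eq:cL}
\end{equation}
With these phases, the standard recurrence for spherical harmonics has non-negative coefficients,
\begin{equation}
 \sin\theta\,e^{i\phi}\,\hat Y_{Lm}
 =\sqrt{\frac{(L+m+1)(L+m+2)}{(2L+1)(2L+3)}}\,\hat Y_{L+1,m+1}
 +\sqrt{\frac{(L-m)(L-m-1)}{(2L-1)(2L+1)}}\,\hat Y_{L-1,m+1}.
 \label{eq:ladder}
\end{equation}
The cloud harmonic $\hat Y_{n-1,n-1}$ is a positive multiple of $(\sin\theta\,e^{i\phi})^{n-1}$. Applying eq.~\eqref{eq:ladder} $n-1$ times proves $c_L\ge0$. Choosing the raising term at every step shows that $c_j>0$.

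For $n=2$ and $g=1$, these formulas give
\begin{equation}
 \ell=2:\quad c_1=\frac1{\sqrt5},\quad c_3=\frac3{28}\,c_1;\qquad\quad
 \ell=4:\quad c_3=\frac{\sqrt{15}}{28},\quad c_5=\frac{\sqrt{15}}{88}.
 \label{eq:cvalues}
\end{equation}
For $n=2$ we also have $c_L\le[3/(4L+2)]^{1/2}$. This follows from $|Y_{Lm}|^2\le(2L+1)/4\pi$, $|Y_{11}|^2\le3/8\pi$ and the Cauchy--Schwarz inequality.

\section{Estimates for Keplerian orbits}
\label{app:kepler}
We prove facts (i)--(iii) of section~\ref{sec:kepler}. Put
\begin{equation}
 \sigma=\frac{\sqrt x}{n},\qquad 1+\varepsilon=\frac\nu\sigma,\qquad
 s=\lambda(1+v),\qquad B=v(2+v),\qquad \chi=2g\omega n^2=\frac{2g\nu}{n\sigma^3}.
\end{equation}
An open channel has $\chi\ge1$, and $n^2(s^2+\kappa^2)=\chi+B$. Since $\Lambda\ge n+g$,
\begin{equation}
 \frac{E'}{xE}=\frac{2\Lambda s-2}{x(s^2+\kappa^2)}-1
 \ge\frac{\chi(1+v)/(1+\varepsilon)+2v/\sigma^2}{\chi+B}-1 .
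\end{equation}
Equivalently,
\begin{equation}
 (1+\varepsilon)\,\frac{E'}{xE}\ge v-\varepsilon-\frac{B}{\chi+B}\,d,\qquad
 d=\frac{(1+v)(1+v/2)-(1+\varepsilon)^3/\nu^2}{1+v/2}.
 \label{eq:Ebound}
\end{equation}
Recall that $E'$ has the sign of $-h$. Whenever the roots of $h$ are real they are positive, because their sum and product are positive.

If $\varepsilon\le0$, eq.~\eqref{eq:Ebound} at $v=0$ gives $h(\lambda)\le0$. Then $s_-\le\lambda\le s_+$, which proves (i), and the hypotheses of (ii) and (iii) do not arise.

Let $\varepsilon>0$ and $0\le v\le2.1\varepsilon$. Since $\nu^{-2}>0.99$, the numerator of $d$ is at most
\begin{equation}
 (1+2.1\varepsilon)(1+1.05\varepsilon)-0.99\,(1+3\varepsilon+3\varepsilon^2)
 =0.01+0.18\,\varepsilon-0.765\,\varepsilon^2<0.021 .
\end{equation}
Also $B/(\chi+B)\le1-(1+v)^{-2}\le2v$. Hence
\begin{equation}
 (1+\varepsilon)\,\frac{E'}{xE}\ge0.958\,v-\varepsilon .
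\end{equation}
As $0.958\times1.05>1$, the right-hand side is positive at $v=1.05\varepsilon$. The roots are therefore real and satisfy
\begin{equation}
 s_-<\lambda(1+1.05\varepsilon)<s_+ ,
 \label{eq:sminus}
\end{equation}
which proves (i). The integral of the right-hand side over $0\le v\le2.1\varepsilon$ is also positive, so $E$ exceeds $E(\lambda)$ somewhere. If $s_->\lambda$, the only local maximum of $E$ on $(\lambda,\infty)$ is $s_+$. This proves (ii).

Under the hypothesis of (iii) we have $\sigma<\nu$, and eq.~\eqref{eq:sminus} gives $z=n\sigma^2v<1.05\,n\sigma(\nu-\sigma)$. Thus
\begin{equation}
 x^2(s^2+\kappa^2)=2gn\nu\sigma+z\,(2n\sigma^2+z)\le2n\nu\sigma\,(g+z).
\end{equation}
If $\nu\sigma\le1$, eq.~\eqref{eq:iii} follows from $g\le j$. Otherwise $1/\nu<\sigma<\nu$. Then $z<0.011\,n$, and $\chi\ge1$ gives $n<2g\nu^4<2.05\,g$. It follows that
\begin{equation}
 x^2(s^2+\kappa^2)-2n(g+z)<2qn\,(g+z)<0.05\,g^2<j(j-1)
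\end{equation}
for $j\ge2$. This proves (iii).

For a bound final state we have only $\chi>0$, and we set $\nu=1$. The case $\varepsilon\le0$ is unchanged. For $\varepsilon>0$ and $0\le v\le2\varepsilon$, the numerator of $d$ is at most $-\varepsilon^2(1+\varepsilon)$. The right-hand side of eq.~\eqref{eq:Ebound} then exceeds $v-\varepsilon$ for $v>0$, and its integral over this range is positive. As before, the roots are real, $s_+\ge\lambda$, and (ii) holds.

\section{Bounds at the dipole threshold}
\label{app:dip}
Here $n=2$, $q\to0$, $x=4$, $g=1$ and $\kappa\to0$. The bound-state normalization is $N_b^2=1/24$.

\subsection{The dipole channel}
For $\ell=2$ we have $h=2(2s-1)(s-1)$, so $s_-=\lambda=1/2$. Equation~\eqref{eq:riccati} gives $T'(0)>0$, and $T'>0$ wherever $T=1/3$. Hence $T\ge1/3$ inside the orbit. Together with eq.~\eqref{eq:inside},
\begin{equation}
 e^{-\rho/2}\le y\le e^{-\rho/3}\qquad(0\le\rho\le4).
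\end{equation}
The homogeneous form of eq.~\eqref{eq:rec} gives $\bar F(s)=120\,s^{-6}e^{-2/s}$. We measure radial integrals in units of $N_fN_b$. Then $I_1^{\rm g}=-U$ and $I_1(0)=Z-U$, where
\begin{equation}
 U=\int_0^4y\,e^{-\rho/2}\left(4\rho^3-\frac{\rho^6}{16}\right)\dd\rho,\qquad
 Z=-\frac{\bar F'(1/2)}{16}=1920\,e^{-4}=35.16\ldots
\end{equation}
The lower bound on $y$ gives $U\ge1617e^{-4}-21>8.61$. The upper bound, with $\rho^3e^{-5\rho/6}\le(3.6/e)^3$, gives $U\le12\,(3.6/e)^3<27.9$.

Next, $0<I_3(0)<I_1(0)$. Inside the orbit this follows from $K_3<K_1$. Outside, it is the inequality $J_4\le J_2$, which holds by eq.~\eqref{eq:ordered} because $s_0=\lambda$. The combination $X=U-\frac3{28}I_3(0)$ therefore satisfies
\begin{equation}
 5.76<U-\frac3{28}(Z-U)<X<U<27.9 .
\end{equation}
By eq.~\eqref{eq:cvalues}, $\Ag=-N_fN_bc_1X<0$ and $\AX(0)=N_fN_bc_1(Z-X)$. The concave function $X(Z-X)$ exceeds 169 at both ends of the allowed interval. Equation~\eqref{eq:Nf} now gives
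\begin{equation}
 \frac{\Ag\AX(0)}{\kappa}=-\frac{\pi}{13500}\,X(Z-X)<-0.039 .
\end{equation}

\subsection{Higher partial waves}
At $\kappa=0$ the regular solution is $y=(2\ell+1)!\,(2\rho)^{-\ell-1/2}\,\mathsf J_{2\ell+1}(\sqrt{8\rho})$, where $\mathsf J$ is the Bessel function. The bound $|\mathsf J_m(t)|\le(t/2)^m/m!$ gives $|y|\le1$~\cite[eq.~10.14.4]{DLMF}. For $L=\ell\pm1$ we have $K_L(\rho,4;0)\le4^{\ell-1}\rho^{-\ell}$. Using $\int_0^\infty\rho^3e^{-\rho/2}\dd\rho=96$ and eq.~\eqref{eq:Nf}, we find
\begin{equation}
 \frac{\Ag^2}{\kappa}\le(c_{\ell-1}+c_{\ell+1})^2\,\frac{192\pi\,64^\ell}{[(2\ell+1)!]^2}.
\end{equation}
For $\ell=4$, eq.~\eqref{eq:cvalues} makes this less than $0.0026$. For $\ell\ge6$ we have $c_{\ell-1}+c_{\ell+1}<1$. The $\ell=6$ term is then below $1.1\times10^{-6}$, and each further even $\ell$ is smaller by more than a factor of $10^3$. This proves the second bound in eq.~\eqref{eq:dipbounds}.

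\section{Domain of validity}
The inequalities \eqref{eq:pos}--\eqref{eq:main} are exact statements about first-order, non-relativistic matrix elements. Using them as physical rates requires $\alpha\ll1$, a weak perturbation, and a small Born parameter $|\beta|q/\zeta$~\cite{WY}. The limit $m_X\to0$ refers to the instantaneous potential. Harmonics with $g\Omega>m_X$ can emit real mediators, and their retarded amplitudes are not covered.

The rates in eq.~\eqref{eq:rates} describe continuum ionization only. Horizon absorption depletes the cloud separately~\cite{TWZ,T25}, and the resonances below each threshold smooth the steps in the rate~\cite{T25}. The statements about the chirp hold at fixed cloud mass. We make no claim about the accumulated phase when depletion is significant.

The only numerical input to any of our sign statements is the tabulated gravitational power used for eq.~\eqref{eq:reversal}.

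\begin{thebibliography}{99}
\bibitem{AD} A.~Arvanitaki and S.~Dubovsky, \emph{Exploring the string axiverse with precision black hole physics}, Phys.\ Rev.\ D \textbf{83} (2011) 044026.
\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, \emph{Superradiance}, Lect.\ Notes Phys.\ \textbf{906} (2015).
\bibitem{BCPo} D.~Baumann, H.~S.~Chia and R.~A.~Porto, \emph{Probing ultralight bosons with binary black holes}, arXiv:1804.03208.
\bibitem{TWZ} X.~Tong, Y.~Wang and H.-Y.~Zhu, \emph{Termination of superradiance from a binary companion}, Phys.\ Rev.\ D \textbf{106} (2022) 043002.
\bibitem{BBST} D.~Baumann, G.~Bertone, J.~Stout and G.~M.~Tomaselli, \emph{Ionization of gravitational atoms}, arXiv:2112.14777.
\bibitem{TSB} G.~M.~Tomaselli, T.~F.~M.~Spieksma and G.~Bertone, \emph{Dynamical friction in gravitational atoms}, arXiv:2305.15460.
\bibitem{T25} G.~M.~Tomaselli, \emph{Smooth binary evolution from wide resonances in boson clouds}, arXiv:2507.15110.
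\bibitem{Cheng} Y.~Cheng, A.~Caputo, G.~M.~Tomaselli and S.~J.~Witte, \emph{Stars can quench superradiance around supermassive black holes}, arXiv:2610.40895.
\bibitem{WY} Y.~Wang and J.~Yao, \emph{Ionization of gravitational atoms by a companion-sourced Yukawa potential}, arXiv:2611.29939.
\bibitem{OP} S.~D.~Oh and R.~H.~Pratt, \emph{Nonvanishing of allowed Coulomb dipole matrix elements}, Phys.\ Rev.\ A \textbf{34} (1986) 2486.
\bibitem{LPM} L.~A.~LaJohn, R.~H.~Pratt and S.~T.~Manson, \emph{Systematic study of zeros in bound-free matrix elements}, APS DAMOP meeting (2007), abstract D1.54.
\bibitem{CCP} Y.-K.~Cho, S.-Y.~Chung and Y.~W.~Park, \emph{Positivity of oscillatory integrals and Hankel transforms}, arXiv:2311.04381.
\bibitem{Amos} D.~E.~Amos, \emph{Computation of modified Bessel functions and their ratios}, Math.\ Comp.\ \textbf{28} (1974) 239.
\bibitem{RS} D.~Ruiz-Antol\'in and J.~Segura, \emph{A new type of sharp bounds for ratios of modified Bessel functions}, arXiv:1606.02008.
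\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\end{thebibliography}

\end{document}
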